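\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,stmaryrd}
\usepackage{hyperref}

\title{Higher dimensional transition systems and subobjects of nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\hdts}{\mathbf{HDTS}}
\newcommand{\whdts}{\mathbf{WHDTS}}
\newcommand{\hda}{\mathbf{HDA}^\Sigma}
\newcommand{\iso}{\cong}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\cub}{\underline{Cub}}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\id}{Id}

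\begin{document}

\begin{abstract}
We give a short proof of Gaucher's two comparison theorems for higher dimensional transition systems. The first says that the semantics of CCS in flows factors through these systems. The second says that their localization by the cubification functor is equivalent to a locally finitely presentable reflective subcategory of labelled symmetric precubical sets. Both follow from one fact: every subobject of the nerve of such a system is the nerve of its own realization. We also correct an auxiliary statement of the original paper, which lacks a hypothesis on edges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation of the results}

There are two familiar combinatorial ways to record that $n$ actions run at the same time. One can fill in an $n$-cube of a labelled symmetric precubical set. Or one can follow Cattani and Sassone \cite{CS} and list one transition carrying all $n$ actions. Gaucher \cite{hdts} compared the two by means of a realization functor $\T$ from precubical sets to transition systems. He applied the comparison to the precubical set $\sem{P}$ that \cite{ccs,sym} associate with a process name $P$ of Milner's calculus CCS. His two main results are the following.

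\begin{thmN} (Theorem~\ref{ccs}) For every CCS process name $P$, the realization $\T\sem{P}$ is a higher dimensional transition system, and there is an isomorphism of flows $|\sem{P}|_{flow}\iso|\T\sem{P}|$. So the semantics of CCS in flows factors through the category $\hdts$ of higher dimensional transition systems.
\end{thmN}

\begin{thmN} (Theorem~\ref{loc}) Inverting in $\hdts$ the maps whose cubification is invertible gives, up to equivalence, a full, reflective and locally finitely presentable subcategory of labelled symmetric precubical sets. Two systems become isomorphic exactly when they have the same cubes, whatever their sets of actions.
\end{thmN}

The proofs in \cite{hdts} study the colimits $\T K$. They use topological functors, limit theories, a combinatorial comparison of two categories of cubes, a cofinality lemma, the small object argument, adjoint functor theorems, and separate proofs of faithfulness and fullness. The induction over CCS is sketched there. The sequels \cite{cts,htpy,reg} build on that work, and \cite{htpy} improves the presentation of $\T$. We know of no other proof of the two theorems.

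Our starting point is the right adjoint of $\T$, the nerve $N$. Call $K$ \emph{embeddable} if it is a subobject of the nerve of some system with unique intermediate states. We show that $K$ is then isomorphic to $N\T K$ (Theorem~\ref{key}). After this it is never necessary to compute $\T K$, since any convenient system whose nerve contains $K$ will do. Embeddable objects are closed under subobjects, products and directed colimits, and this gives the second theorem. They are also closed under wedges and parallel composition, and this gives the first. We assume three textbook facts and no result of \cite{hdts} or of its sequels.

In \cite{hdts}, the first theorem comes with three supporting statements. Theorems~9.2 and~9.5 of that paper are our Proposition~\ref{adj}. Its Theorem~12.7 asserts that $|K|_{flow}\iso|\T K|$ for every strong $K$ satisfying the HDA paradigm. This fails for two squares glued along three edges (Proposition~\ref{counter}), and Theorem~\ref{geo} proves it with the missing hypothesis added. The two theorems above need no change.

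Several ingredients are borrowed. Reading transitions as cubes goes back to \cite{CS}, where the morphisms are different. Lemma~\ref{free} is one half of \cite[Theorem~5.6]{hdts}, with the same idea of proof. That uniqueness of intermediate states pulls back along a map injective on states is observed in the proof of \cite[Proposition~11.1]{hdts} and in \cite[Section~4]{reg}. That it prevents new transitions from appearing in a colimit is the idea of \cite[Theorem~4.7]{hdts}. The introduction of \cite{htpy} remarks that parallel composition is easy to define directly on transition systems; ours extends the classical one \cite{WN}. Indexing cubes by labelled sets is now common, see \cite{FJSZ,Z}. Our contribution is to apply these ideas to arbitrary subobjects of nerves, and to derive both theorems from closure properties and from a closed formula for the synchronized tensor product.

\subsection*{Organization of the paper}

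Section~\ref{s-pre} lists the categorical facts used. Sections~\ref{s-ts} and~\ref{s-nerve} set up transition systems and their nerves. Section~\ref{s-sub} proves the theorem on subobjects. The localization is computed in Section~\ref{s-loc}. Section~\ref{s-geo} treats geometric realization, and Section~\ref{s-ccs} treats CCS.

\section{Prerequisites}\label{s-pre}

Subcategories are full and closed under isomorphism.

\begin{enumerate}
\item[(F1)] Let $C$ be a functor from a small category to a cocomplete category $\mathcal E$. Up to isomorphism, it has exactly one colimit-preserving extension to presheaves, namely $K\mapsto\varinjlim_{x\in K(a)}C[a]$. This extension is left adjoint to $X\mapsto\mathcal E(C[-],X)$, and the unit sends $x$ to the coprojection indexed by $x$ \cite[Section~I.5]{MM}.
\item[(F2)] A subcategory of a presheaf category that is closed under products and subobjects is reflective. (The reflection of $K$ is its image in the product of those of its quotients that lie in the subcategory.) If it is also closed under directed colimits, then it is locally finitely presentable \cite[Theorem~1.46]{AR}.
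\item[(F3)] If $N:\mathcal C\to\mathcal D$ has a fully faithful left adjoint, and $\mathcal W$ is the class of maps inverted by $N$, then $N$ induces an equivalence $\mathcal C[\mathcal W^{-1}]\simeq\mathcal D$ \cite[dual of Proposition~I.1.3]{GZ}.
\end{enumerate}

\section{Higher dimensional transition systems}\label{s-ts}

Fix a set $\Sigma$ of labels and an element $\tau\in\Sigma$. The definitions below are those of \cite{hdts}, written with families instead of tuples.

\begin{defn}
A \emph{system} has a set of states, a set $L$ of actions with a labelling $\mu:L\to\Sigma$, and a set of transitions $(\alpha,u_1,\dots,u_n,\beta)$, where $n\geq1$, $\alpha$ and $\beta$ are states, and $u_i\in L$. The set of transitions must be stable under permutation of the $u_i$. A \emph{map} of systems sends states to states and actions to actions, and preserves labels and transitions.
\end{defn}

\begin{nota}
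Let $u:I\to L$ be a finite family. Write $\alpha\tr{u}\beta$ if enumerating $u$ gives a transition from $\alpha$ to $\beta$. For $I=\varnothing$, let this mean $\alpha=\beta$. In both cases we call $t=(\alpha,u,\beta)$ a \emph{transition of shape $\mu u:I\to\Sigma$}. For $A\subset I$, write $u_A$ for the restriction of $u$. An \emph{$A$-state} of $t$ is a state $\nu$ with
\[\alpha\tr{u_A}\nu\tr{u_{I\setminus A}}\beta.\]
Maps of systems preserve $A$-states.
\end{nota}

\begin{defn}
Consider the following axioms, for all transitions $t=(\alpha,u,\beta)$ with $u:I\to L$.
\begin{itemize}
\item (Coherence) If $A\subsetneq B\subset I$, if $\nu$ is an $A$-state of $t$ and if $\nu'$ is a $B$-state of $t$, then $\nu\tr{u_{B\setminus A}}\nu'$.
\item (CSA1) A transition with one action is determined by its source, target and label.
\item (CSA2) For every $A\subset I$, the transition $t$ has exactly one $A$-state, written $t(A)$.
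\end{itemize}
The coherent systems are the \emph{weak higher dimensional transition systems}; they form the category $\whdts$. A coherent system satisfying CSA2 is \emph{regular}. (Unlike \cite{reg}, we allow unused actions.) The regular systems satisfying CSA1 are the \emph{higher dimensional transition systems}; they form the category $\hdts$.
\end{defn}

Given CSA2, Coherence amounts to
\begin{equation}\label{coh}
t(A)\tr{u_{B\setminus A}}t(B)\qquad\text{for all }A\subset B\subset I.
\end{equation}
In \cite[Definition~4.1]{hdts}, $\hdts$ is defined with an axiom CSA3 in place of Coherence. Given CSA2, that axiom makes two assertions for $\varnothing\neq A\subsetneq B\subsetneq I$: the $A$-state of $(\alpha,u_B,t(B))$ is $t(A)$, and the $(B\setminus A)$-state of $(t(A),u_{I\setminus A},\beta)$ is $t(B)$. Each of them is \eqref{coh}, so the two definitions agree.

The category $\whdts$ is cocomplete. Take the colimits of the states and of the actions, and the smallest coherent, permutation-stable set of transitions containing the images of the given ones. This has the universal property because, for any cocone, the tuples sent to transitions form such a set.

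\section{Labelled symmetric precubical sets and the nerve}\label{s-nerve}

\begin{defn}
A \emph{shape} is a map $a:I\to\Sigma$ with $I$ a finite set of integers. A morphism $(D,j)$ from $b:J\to\Sigma$ to $a$ consists of an injection $j:J\to I$ with $aj=b$ and a subset $D\subset I\setminus j(J)$. It is identified with the map $2^J\to2^I$, $A\mapsto D\cup j(A)$, and this defines composition. A \emph{labelled symmetric precubical set} is a presheaf on the category of shapes. These presheaves form the category $\Pre$.
\end{defn}

A map $A\mapsto D\cup j(A)$ permutes the coordinates and inserts constant ones. So these maps are exactly the composites of symmetry and face maps, and the category of shapes is equivalent to the category of elements of the symmetric precubical set of labels $!^S\Sigma:[n]\mapsto\Sigma^n$. Hence $\Pre$ is equivalent to the comma category $\square_S^{op}\mathbf{Set}{\downarrow}!^S\Sigma$ used in \cite{hdts}.

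Write $\square[a]$ for the presheaf represented by $a$. An element $x\in K(a)$ is a \emph{cube} of dimension $|I|$, and the $(D,j)^*x$ are its \emph{faces}. \emph{Vertices} and \emph{edges} are the cubes with $I=\varnothing$ and $I=\{1\}$; they form a labelled directed graph $K_{\leq1}$. The vertex $(A,\varnothing)^*x$ is written $x(A)$. The object $K$ satisfies the \emph{HDA paradigm} if each cube of dimension at least $2$ is determined by its shape and its faces of lower dimension. Such objects form a subcategory $\hda$ closed under products and subobjects. By (F2), there is a reflection $\sh_\Sigma:\Pre\to\hda$.

\begin{defn}
Let $a:I\to\Sigma$ be a shape. The states of the system $C[a]$ are the subsets of $I$, and its actions are the elements of $I$, labelled by $a$. It has one transition $D\tr{j}D\cup j(J)$ for each morphism $(D,j)$ with target $a$. Its \emph{top transition} is $(\varnothing,\id_I,I)$.
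\end{defn}

The only $A$-state of the transition $(D,j)$ is $D\cup j(A)$, and it follows that $C[a]\in\hdts$. A morphism $(D,j):b\to a$ induces the map $C[b]\to C[a]$ given by $A\mapsto D\cup j(A)$ on states and by $j$ on actions. So $C$ is a functor to $\whdts$. Define the \emph{realization} and the \emph{nerve} by
\[\T K=\varinjlim_{x\in K(a)}C[a],\qquad NX(a)=\whdts(C[a],X).\]
The states of $\T K$ are the vertices of $K$, since both sets preserve colimits in $K$ and they agree on representables.

\begin{prop}\label{adj}
The functor $\T$ is the unique colimit-preserving extension of $C$, and it is left adjoint to $N$. It factors uniquely as $\overline\T\circ\sh_\Sigma$, and $\overline\T$ is a left adjoint. Uniqueness is meant up to isomorphism.
\end{prop}

\begin{proof}
The first sentence is (F1). A map $C[a]\to X$ is determined by its values on states and actions, hence by its vertices and edges. So $N$ takes values in $\hda$, and the restriction $\overline\T$ of $\T$ to $\hda$ is left adjoint to $N:\whdts\to\hda$. Then $\overline\T\circ\sh_\Sigma$ and $\T$ have the same right adjoint, so they are isomorphic. The factorization is unique because $\sh_\Sigma$ is isomorphic to the identity on $\hda$.
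\end{proof}

\begin{lem}\label{free}
Let $X$ be regular. Taking the image of the top transition identifies $NX(a)$ with the set of transitions of $X$ of shape $a$. The faces of $t=(\alpha,u,\beta)$ are
\begin{equation}\label{face}
(D,j)^*t=\bigl(t(D),\,uj,\,t(D\cup j(J))\bigr).
\end{equation}
\end{lem}

\begin{proof}
A map $C[a]\to X$ sending the top transition to $t$ must be $u$ on actions. Since it preserves $A$-states, it must be $A\mapsto t(A)$ on states. By \eqref{coh}, these assignments do preserve transitions. They send the transition $(D,j)$ to the right-hand side of \eqref{face}.
\end{proof}

For $X=C[a]$, the lemma says that $NC[a]=\square[a]$. In other words, $C$ is fully faithful. So for any $X\in\whdts$, the category of all maps $C[a]\to X$ is the category of elements of $NX$. In particular, the \emph{cubification} $\cub(X)=\varinjlim_{C[a]\to X}C[a]$ is $\T NX$.

\section{Subobjects of nerves}\label{s-sub}

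\begin{defn}
An object $K$ of $\Pre$ is \emph{embeddable} if there is a monomorphism $K\to NX$ with $X$ regular.
\end{defn}

\begin{thm}\label{key}
If $K$ is embeddable, then $\T K$ is regular and the unit $\eta:K\to N\T K$ is an isomorphism.
\end{thm}

\begin{proof}
For $x\in K(a)$, let $\hat x$ be the image of the top transition under $\eta(x):C[a]\to\T K$. The map $\eta(x)$ sends the state $A$ to $x(A)$, and the transition $(D,j)$ to $\hat y$ with $y=(D,j)^*x$. So the set $U$ of all the $\hat x$ is the set of images of transitions of cubes. It is stable under permutations and generates the transitions of $\T K$.

Let $p:\T K\to X$ be adjoint to a monomorphism $i:K\to NX$ with $X$ regular, so that $p\circ\eta(x)=i(x)$. Taking for $x$ a vertex shows that $p$ is injective on states. By Lemma~\ref{free}, the transition $p(\hat x)$ determines $i(x)$. So $x\mapsto\hat x$ is injective.

The vertex $x(A)$ is an $A$-state of $\hat x$. It is the only one, because $p$ is injective on states and $p(\hat x)$ has only one. Coherence, applied to $\hat x$, therefore asks only for the transitions from $x(A)$ to $x(B)$ that come from $C[a]$, and these lie in $U$. Hence $U$ is coherent, and it is the set of all transitions of $\T K$.

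Thus $\T K$ is regular, and $x\mapsto\hat x$ is a bijection from $K(a)$ to the transitions of $\T K$ of shape $a$. By Lemma~\ref{free}, this bijection is $\eta$.
\end{proof}

A \emph{wedge} of $K_1$ and $K_2$ is obtained from $K_1\sqcup K_2$ by identifying one vertex of $K_1$ with one vertex of $K_2$.

\begin{prop}\label{closure}
Embeddable objects are closed under subobjects, products, directed colimits and wedges.
\end{prop}

\begin{proof}
The case of subobjects is the definition. By Theorem~\ref{key}, any diagram of embeddable objects $K_i$ is the nerve of the diagram of regular systems $X_i=\T K_i$. In each remaining case we construct a regular system $X$ from the $X_i$.

\underline{Products}. Take the product of the sets of states, the product over $\Sigma$ of the sets of actions, and the componentwise transitions. The $A$-states are computed componentwise, so CSA2 and \eqref{coh} hold.

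\underline{Directed colimits}. Take the colimits of the sets of states, actions and transitions. An instance of Coherence or CSA2 involves finitely many transitions, and such a configuration comes from a single $X_i$. So both axioms hold.

\underline{Wedges}. Identify the two chosen states in $X_1\sqcup X_2$, keeping the actions disjoint. A transition using an action of $X_i$ is a transition of $X_i$. So both axioms are checked inside $X_1$ or inside $X_2$.

In each case, the transitions of $X$ of shape $a$ are the cubes of shape $a$ of the required product, colimit or wedge. By Lemma~\ref{free}, that object is $NX$.
\end{proof}

\section{The localization by the cubification functor}\label{s-loc}

\begin{nota}
Let $\R\subset\Pre$ be the subcategory of embeddable objects satisfying:
\begin{enumerate}
\item[(E)] every edge is determined by its source, target and label.
\end{enumerate}
Let $\hdts[\cub^{-1}]$ be the localization of $\hdts$ at the maps $f$ with $\cub(f)$ invertible.
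\end{nota}

\begin{thm}\label{loc}
The subcategory $\R$ is reflective in $\Pre$ and locally finitely presentable. The functor $\T$ sends $\R$ into $\hdts$, and $N$ induces an equivalence $\hdts[\cub^{-1}]\simeq\R$. In particular, $X$ and $Y$ are isomorphic in the localization if and only if they have the same cubes, that is, $NX\iso NY$.
\end{thm}

\begin{proof}
Condition (E) passes to subobjects, products and directed colimits. So the first assertion follows from Proposition~\ref{closure} and (F2).

By Lemma~\ref{free}, a regular system satisfies CSA1 if and only if its nerve satisfies (E). Together with Theorem~\ref{key}, this shows that the adjunction restricts to $\T:\R\rightleftarrows\hdts:N$, with invertible unit. So $\T$ is fully faithful on $\R$. Consequently $\cub(f)=\T Nf$ is invertible exactly when $Nf$ is, and (F3) gives the equivalence.
\end{proof}

\section{Geometric realization}\label{s-geo}

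A \emph{flow} \cite{flow} is a small category without identities, enriched in topological spaces. A poset gives a flow with one arrow $\alpha\to\beta$ whenever $\alpha<\beta$. Flows form a cocomplete category with a cofibrant replacement functor $F\mapsto F^{cof}$. Put $\Phi(a)=(2^I)^{cof}$ for a shape $a:I\to\Sigma$. The \emph{geometric realizations} of $K\in\Pre$ and of $X\in\whdts$ are
\[|K|_{flow}=\varinjlim_{\square[a]\to K}\Phi(a),\qquad |X|=\varinjlim_{C[a]\to X}\Phi(a).\]
By the remark after Lemma~\ref{free}, one has $|X|=|NX|_{flow}$. As in \cite{hdts}, call $K$ \emph{strong} if $\T K$ is regular.

\begin{thm}\label{geo}
For embeddable $K$, there is a natural isomorphism $|K|_{flow}\iso|\T K|$. Moreover, $K$ is embeddable if and only if it is strong, it satisfies the HDA paradigm, and distinct edges of $K$ give distinct transitions of $\T K$.
\end{thm}

\begin{proof}
If $K$ is embeddable, then Theorem~\ref{key} gives $|K|_{flow}\iso|N\T K|_{flow}=|\T K|$. It also gives the three conditions, since nerves satisfy the HDA paradigm. Conversely, assume the three conditions. Then $\eta:K\to N\T K$ is injective on vertices and edges. By the HDA paradigm and induction, it is injective in every dimension. Since $\T K$ is regular, $K$ is embeddable.
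\end{proof}

So $\R$ consists of the strong objects satisfying the HDA paradigm and (E), which are the conditions listed in \cite[Proposition~11.4]{hdts}. The condition on edges is absent from \cite[Theorem~12.7]{hdts}. The next proposition, which is not used later, shows that it cannot be dropped.

\begin{prop}\label{counter}
There is an object $K\in\hda$ with $\T K\in\hdts$ and $|K|_{flow}\not\iso|\T K|$.
\end{prop}

\begin{proof}
Let $a:I\to\Sigma$ have dimension $2$. Let $H\subset\square[a]$ be generated by three of the four edges, and put $K=\square[a]\sqcup_H\square[a]$. A square of $K$ is determined by its vertices and by the copy of the fourth edge that it contains, so $K\in\hda$. The map $\T H\to C[a]$ is onto on states and actions, hence an epimorphism. Therefore $\T K\iso C[a]$ and $|\T K|\iso\Phi(a)$.

The natural map $F^{cof}\to F$ is bijective on objects and a weak homotopy equivalence on spaces of arrows \cite{flow}. So the nonempty spaces of arrows of $\Phi(a)$ are connected. Let $F'$ be the discrete flow obtained from $2^I$ by doubling the arrow of the fourth edge. The two composites $\Phi(a)\to2^I\rightrightarrows F'$ agree on $|H|_{flow}$, so they define a map $|K|_{flow}\to F'$. It sends the space of arrows between the ends of the fourth edge onto a discrete space with two points. So that space of arrows is disconnected.
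\end{proof}

The two inclusions $\square[a]\rightrightarrows K$ have the same realization, so the faithfulness statement \cite[Theorem~10.1]{hdts} needs a condition on edges too.

\section{Process algebras and embeddable precubical sets}\label{s-ccs}

Fix an involution $\lambda\mapsto\overline\lambda$ of $\Sigma\setminus\{\tau\}$, and call $\lambda$ and $\overline\lambda$ \emph{complementary}.

\begin{nota}
Let $I_1$ and $I_2$ be sets labelled in $\Sigma$. The labelled set $I_1\odot I_2$ consists of two kinds of subsets of $I_1\sqcup I_2$. The first are the singletons, which keep the label of their element. The second are the pairs $\{i_1,i_2\}$ where $i_1\in I_1$ and $i_2\in I_2$ have complementary labels; these are labelled $\tau$.
\end{nota}

Here are Definitions~13.1, 13.3 and~13.4 of \cite{hdts} in this notation.

\begin{defn}
Let $a_1:I_1\to\Sigma$ and $a_2:I_2\to\Sigma$ be shapes. The \emph{fibered product} $G(a_1,a_2)$ is the labelled graph whose vertices are the subsets $D$ of $I_1\sqcup I_2$. It has one edge $D\to D\cup W$, labelled as $W$, for each $W\in I_1\odot I_2$ disjoint from $D$.

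Its \emph{directed coskeleton} $Z(a_1,a_2)\in\Pre$ has as cubes of shape $c:M\to\Sigma$ the \emph{non-twisted} maps of labelled graphs $\square[c]_{\leq1}\to G(a_1,a_2)$. Non-twisted means that, on vertices, each coordinate is a constant or one of the variables, and each variable occurs. Equivalently, the map on vertices is
\begin{equation}\label{twist}
A\longmapsto D\cup\bigcup_{m\in A}W_m,
\end{equation}
where $D$ and the $W_m$ are pairwise disjoint and the $W_m$ are nonempty. The \emph{synchronized tensor product} is
\[K_1\otimes_\Sigma K_2=\varinjlim_{\square[a_1]\to K_1}\ \varinjlim_{\square[a_2]\to K_2}Z(a_1,a_2).\]
\end{defn}

We now give a closed formula for this colimit. A \emph{splitting} of $c:M\to\Sigma$ is a pair of shapes $c_k:M_k\to\Sigma$, $k=1,2$, with $M_1\cup M_2=M$, subject to two conditions. If $m$ lies only in $M_k$, then $c(m)=c_k(m)$. If $m$ lies in both, then $c(m)=\tau$ and the labels $c_1(m)$, $c_2(m)$ are complementary. Put
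\[(K_1\boxtimes K_2)(c)=\coprod_{\text{splittings }(c_1,c_2)\text{ of }c}K_1(c_1)\times K_2(c_2).\]
A morphism $(D,j)$ with target $c$ pulls the splitting back along $j$, and acts on the $k$-th factor by $(D\cap M_k,\,j|_{j^{-1}(M_k)})$. This makes $K_1\boxtimes K_2$ a presheaf. By its formula, $\boxtimes$ preserves colimits in each variable.

\begin{prop}\label{tensor}
One has $K_1\otimes_\Sigma K_2\iso K_1\boxtimes K_2$. This object is embeddable if $K_1$ and $K_2$ are.
\end{prop}

\begin{proof}
Let $X_1$ and $X_2$ be regular systems with sets of actions $L_1$ and $L_2$. A family $w:M\to L_1\odot L_2$ with labels $c$ is the same thing as a splitting $(c_1,c_2)$ of $c$ together with families $w_k:M_k\to L_k$ with labels $c_k$. Here $M_k$ is the set of $m$ such that $w(m)$ meets $L_k$. Define a system $X_1\otimes X_2$ whose states are the pairs of states and whose set of actions is $L_1\odot L_2$, by
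\[(\alpha_1,\alpha_2)\tr{w}(\beta_1,\beta_2)\iff\alpha_1\tr{w_1}\beta_1\ \text{ and }\ \alpha_2\tr{w_2}\beta_2.\]
A transition is thus a splitting together with a pair of transitions $(t_1,t_2)$. Its only $A$-state is $\bigl(t_1(A\cap M_1),t_2(A\cap M_2)\bigr)$, and \eqref{coh} holds componentwise. So $X_1\otimes X_2$ is regular, and Lemma~\ref{free} gives a natural isomorphism
\begin{equation}\label{monoidal}
N(X_1\otimes X_2)\iso NX_1\boxtimes NX_2.
\end{equation}
Since $\boxtimes$ preserves monomorphisms, it follows that it preserves embeddability.

Now take $X_k=C[a_k]$. A transition of shape $c$ of $C[a_1]\otimes C[a_2]$ is given by a state $D$ and elements $W_m\in I_1\odot I_2$ labelled $c(m)$, with $D$ and the $W_m$ pairwise disjoint. Its $A$-state is given by \eqref{twist}. In particular, $N(C[a_1]\otimes C[a_2])_{\leq1}=G(a_1,a_2)$, and restricting cubes to their graphs defines a natural injection
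\[N(C[a_1]\otimes C[a_2])\longrightarrow Z(a_1,a_2).\]
It is onto. Indeed, a non-twisted map \eqref{twist} sends the edge $\varnothing\to\{m\}$ to an edge $D\to D\cup W_m$, so $W_m$ is an element of $I_1\odot I_2$ labelled $c(m)$. The map therefore agrees on vertices with one coming from a transition. It also agrees on edges, since $G(a_1,a_2)$ has no parallel edges.

By \eqref{monoidal}, we get $Z(a_1,a_2)\iso\square[a_1]\boxtimes\square[a_2]$, naturally in $a_1$ and $a_2$. Taking colimits in both variables gives $K_1\otimes_\Sigma K_2\iso K_1\boxtimes K_2$.
\end{proof}

The semantics of \cite{ccs,sym} assigns to each CCS process name $P$ an object $\sem P$ of $\Pre$ with an initial vertex. It is written $\square_S\sem P$ in \cite[Section~13]{hdts}, and it is defined by the following rules.
\begin{itemize}
\item $\sem{nil}$ is a single vertex.
\item $\sem{\lambda.P}$ is the wedge of an edge labelled $\lambda$, at its target, with $\sem P$, at its initial vertex.
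\item $\sem{P+Q}$ is the wedge of $\sem P$ and $\sem Q$ at their initial vertices.
\item $\sem{(\nu\lambda)P}$ is the subobject of $\sem P$ of cubes having no label $\lambda$ or $\overline\lambda$.
\item $\sem{P\|Q}=\sem P\otimes_\Sigma\sem Q$.
\item $\sem{\rec(x)P(x)}$, with $x$ guarded, is the colimit of the chain of the $\sem{P^n(nil)}$, $n\geq0$.
\end{itemize}

\begin{thm}\label{ccs}
For every CCS process name $P$, one has $\sem P\in\R$, $\T\sem P\in\hdts$ and $|\sem P|_{flow}\iso|\T\sem P|$. Hence $P\mapsto|\sem P|_{flow}$ factors through $\hdts$.
\end{thm}

\begin{proof}
Call $K$ \emph{good} if it is embeddable, no edge of $K$ is a loop, and every edge is determined by its source and target. Good objects lie in $\R$. By Theorems~\ref{loc} and~\ref{geo}, it suffices to show that $\sem P$ is good.

The representables $\square[a]=NC[a]$ are good. The two conditions on edges pass to subobjects, wedges and directed colimits. By Proposition~\ref{closure}, these operations preserve goodness.

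Let $K_1$ and $K_2$ be good. By Proposition~\ref{tensor}, $K_1\otimes_\Sigma K_2$ is embeddable. Each of its edges is a pair $(x_1,x_2)$, where $x_k$ is a vertex or an edge of $K_k$ and at least one $x_k$ is an edge. Since $K_k$ has no loops, $x_k$ is an edge exactly when the $k$-th coordinates of the source and target differ. So $(x_1,x_2)$ is not a loop, and its source and target determine it. Hence $K_1\otimes_\Sigma K_2$ is good.

Finally, we show by induction on a term that substituting names with good interpretations for its free variables gives a name with a good interpretation. Variables are immediate, and every rule except recursion has just been treated. For $\rec(x)P(x)$, the induction hypothesis on $P$ shows successively that all the $\sem{P^n(nil)}$ are good. So their directed colimit is good.
\end{proof}

\section{Concluding remarks and perspectives}

Outside Proposition~\ref{counter}, we used only that $\Phi$ is a functor from shapes to a cocomplete category. So Theorems~\ref{geo} and~\ref{ccs} hold, with the same proofs, for every such realization of the cubes. This is the extension to other models of concurrency indicated in \cite{hdts}.

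The last section of \cite{hdts} asks whether the precubical sets corresponding to higher dimensional transition systems form a small-orthogonality class. For $\R$, the closure properties give the answer: it is the class of objects orthogonal to the reflections $H\to rH$ into $\R$ of the finitely generated objects $H$. Objects of $\R$ are orthogonal to every reflection. Conversely, let $K$ be orthogonal to these maps. The inclusion of a finitely generated subobject $H\subset K$ then factors through $rH$, so $H$ embeds in $rH$ and lies in $\R$. As the directed union of these subobjects, $K$ lies in $\R$ too.

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{CS} G.~L. Cattani and V.~Sassone, Higher dimensional transition systems, in \emph{Proc. 11th Annual IEEE Symposium on Logic in Computer Science}, 1996, 55--62.

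\bibitem{FJSZ} U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski, Languages of higher-dimensional automata, arXiv:2103.07557, 2021.

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem{flow} P.~Gaucher, A model category for the homotopy theory of concurrency, \emph{Homology Homotopy Appl.} 5 (2003), 549--599.

\bibitem{ccs} P.~Gaucher, Towards a homotopy theory of process algebra, \emph{Homology Homotopy Appl.} 10 (2008), 353--388.

\bibitem{sym} P.~Gaucher, Combinatorics of labelling in higher-dimensional automata, \emph{Theoret. Comput. Sci.} 411 (2010), 1452--1483.

\bibitem{hdts} P.~Gaucher, Directed algebraic topology and higher dimensional transition systems, \emph{New York J. Math.} 16 (2010), 409--461. Statements are cited from arXiv:0903.4276.

\bibitem{cts} P.~Gaucher, Towards a homotopy theory of higher dimensional transition systems, \emph{Theory Appl. Categ.} 25 (2011), 295--341; erratum, ibid. 29 (2014), 17--20.

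\bibitem{htpy} P.~Gaucher, Homotopy theory of labelled symmetric precubical sets, \emph{New York J. Math.} 20 (2014), 93--131.

\bibitem{reg} P.~Gaucher, The geometry of cubical and regular transition systems, arXiv:1405.5184, 2014.

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{WN} G.~Winskel and M.~Nielsen, Models for concurrency, in \emph{Handbook of logic in computer science}, vol.~4, Oxford University Press, 1995, 1--148.

\bibitem{Z} S.~Zouari, Forgetting event order in higher-dimensional automata, arXiv:2603.08134, 2026.

\end{thebibliography}

\end{document}
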